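\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{center}
{\large\bf The squared binomial convolution preserves log-convexity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Liu and Wang conjectured in 2007 that $\sum_k\binom nk^2x_ky_{n-k}$ is log-convex in $n$ whenever the sequences $(x_n)$ and $(y_n)$ are. We prove this conjecture and extend it in two directions. First, we give a monotonicity condition under which the convolution defined by generalized binomial coefficients preserves log-convexity. Second, we show that the squared binomial convolution, together with a continuous family of Narayana convolutions, preserves Hankel total positivity of each fixed order. As applications, log-convexity is preserved by the $d$-Hoggatt convolution for every $d$, by the convolution with weights $\binom nk^p$ for $1\le p\le2$, and by the Gaussian binomial convolution for $q\ge1$.

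\medskip
\noindent\emph{AMS Classification 2020:} 05A20; 05A10; 15B48; 26D15

\section{Introduction}

The purpose of this paper is to prove a conjecture of Liu and Wang \cite{LW} on the squared binomial convolution. We give two proofs. The first completes a square and applies to many generalized binomial coefficients. The second uses Parseval's identity and controls Hankel minors of all orders.

We begin with the terminology. A sequence $x=(x_n)_{n\ge0}$ of nonnegative real numbers is \emph{log-convex} if $x_{n+1}^2\le x_nx_{n+2}$ for all $n\ge0$. A triangular array $T=\{T_{n,k}\}_{0\le k\le n}$ of nonnegative real numbers defines the \emph{convolution}
\begin{align}\label{eq:conv}
z_n=\sum_{k=0}^nT_{n,k}\,x_k\,y_{n-k},\qquad n\ge0.
\end{align}
The convolution \emph{preserves log-convexity} if $z$ is log-convex whenever both $x$ and $y$ are. Taking $y_n=1$ gives the \emph{linear transformation} associated with $T$. Davenport and P\'olya \cite{DP} proved that the binomial convolution preserves log-convexity. In the concluding section of their paper, Liu and Wang asked for the same property with the binomial coefficients replaced by their squares, which are the Narayana numbers of type $B$.

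\begin{conj}[{\cite[Section 5]{LW}}]\label{conj}
If $(x_n)_{n\ge0}$ and $(y_n)_{n\ge0}$ are log-convex, then the sequence $z_n=\sum_{k=0}^n\binom nk^2x_ky_{n-k}$ is log-convex.
\end{conj}

Several special cases and analogues are known. Chen, Tang, Wang and Yang \cite{CTWY} settled the case $y_n=1$ by means of Schur positivity, and Chen, Wang and Yang \cite{CWY} treated the linear transformation given by the Narayana numbers of type $A$. Zhu and Sun \cite{ZS} showed that both linear transformations preserve strong $q$-log-convexity. Wang and Zhu \cite{WZ} proved that the two Narayana convolutions preserve the Stieltjes moment property, which gives Conjecture~\ref{conj} when $x$ and $y$ are both moment sequences. Zeng \cite{Zeng} has recently studied Hankel total positivity and log-convexity preservation for continuous interpolations of the Narayana polynomials. We know of no earlier proof of the conjecture for two arbitrary log-convex sequences.

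Our starting point is the recent work of Gao, Liu and Wang \cite{GLW} on another conjecture from \cite{LW}, concerning the Eulerian transformation. According to \cite{GLW}, Liu and Pei solved that conjecture independently and in convolution form. We borrow two ideas from \cite{GLW}. One is to express rows $n+1$ and $n+2$ through row $n$, so that $z_nz_{n+2}-z_{n+1}^2$ becomes a Cauchy--Schwarz term plus a remainder. The other is to view the inequality as the image of a polynomial in two variables under a linear map, and to place this polynomial in a cone on which the map is nonnegative.

The theorems of \cite{GLW} require a three-term recurrence with monotone coefficients, and the squared binomial coefficients satisfy no such recurrence (Remark~\ref{rem:nomono}). We therefore use a recurrence with nonmonotone coefficients and a cone generated by monomial multiples of squares. The remainder is examined only after like terms have been collected. This yields our first result.

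\begin{thm}\label{thm:main}
Let $(\mu_n)_{n\ge1}$ be a sequence of positive numbers, and put
\[
\delta_n=n\Bigl(\frac{\mu_{n+1}}{\mu_n}-1\Bigr),\qquad n\ge1.
\]
Suppose that $0\le\delta_1\le\delta_2\le\cdots$. Let $M_0=1$, $M_n=\mu_1\cdots\mu_n$, and
\begin{align}\label{eq:genbin}
T_{n,k}=\binom nk\frac{M_n}{M_kM_{n-k}}.
\end{align}
Then the convolution \eqref{eq:conv} preserves log-convexity.
\end{thm}

For $\mu_n=1$ this is the theorem of Davenport and P\'olya. For $\mu_n=n$ we have $\delta_n=1$ and $T_{n,k}=\binom nk^2$, so Conjecture~\ref{conj} follows.

Our second result concerns larger minors. A matrix is \emph{totally positive of order $r$}, or $\mathrm{TP}_r$, if it has no negative minor of order at most $r$. We call a sequence $x$ \emph{Hankel-$\mathrm{TP}_r$} if the matrix $[x_{i+j}]_{i,j\ge0}$ is $\mathrm{TP}_r$. For $r=2$ this is log-convexity, and the Stieltjes moment sequences are those that are Hankel-$\mathrm{TP}_r$ for every $r$. With $(\lambda)_n=\lambda(\lambda+1)\cdots(\lambda+n-1)$, let
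\[
N_\lambda(n,k)=\binom nk\frac{(\lambda)_n}{(\lambda)_k(\lambda)_{n-k}}.
\]
Thus $N_1(n,k)=\binom nk^2$, while $N_2(n,k)=\frac1{n+1}\binom{n+1}k\binom{n+1}{k+1}$ is a Narayana number of type $A$.

\begin{thm}\label{thm:hankel}
Let $\lambda\ge1$ be real and let $r\ge1$ be an integer. If $x$ and $y$ are Hankel-$\mathrm{TP}_r$, then so is the sequence $z_n=\sum_{k=0}^nN_\lambda(n,k)x_ky_{n-k}$.
\end{thm}

The case $\lambda=1$ reads as follows.

\begin{cor}\label{cor:squared}
For every $r\ge1$, the squared binomial convolution of two Hankel-$\mathrm{TP}_r$ sequences is Hankel-$\mathrm{TP}_r$.
\end{cor}

This statement contains Conjecture~\ref{conj} as the case $r=2$, and it gives the result of Wang and Zhu when $r$ ranges over all positive integers.

Section~\ref{sec:lc} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:tp} that of Theorem~\ref{thm:hankel}. In Section~\ref{sec:app} we apply the results to the Narayana, Hoggatt and other convolutions, and we indicate the parameter ranges that remain open.

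\section{Log-convexity preservation}\label{sec:lc}

In this section we prove Theorem~\ref{thm:main}. Given $T$, $x$ and $y$, put
\[
W_n(u,v)=\sum_{k=0}^nT_{n,k}u^kv^{n-k},
\]
and let $\Phi:\mathbb R[u,v]\to\mathbb R$ be the linear map with $\Phi(u^iv^j)=x_iy_j$. Then $z_n=\Phi(W_n)$.

For $r\ge1$, let $\mathcal K_r$ be the set of finite nonnegative linear combinations of the polynomials
\[
u^iv^jf(u,v)^2,\qquad i,j\ge0,\quad f\in\mathbb R[u,v],\quad \deg f\le r-1.
\]
We also write $H_n^{(r)}(x)=[x_{n+a+b}]_{0\le a,b<r}$. A sequence $x$ is nonnegative and log-convex exactly when all the matrices $H_n^{(2)}(x)$ are positive semidefinite. The first lemma is a standard device from the theory of moments. We state it for every $r$, since it is needed again in Section~\ref{sec:tp}.

\begin{lem}\label{lem:phi}
If $H_n^{(r)}(x)$ and $H_n^{(r)}(y)$ are positive semidefinite for all $n\ge0$, then $\Phi$ is nonnegative on $\mathcal K_r$.
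\end{lem}

\begin{proof}
Write $f=\sum_{0\le a,b<r}f_{a,b}u^av^b$. Then
\[
\Phi(u^iv^jf^2)=\sum_{a,b,a',b'}f_{a,b}f_{a',b'}\,x_{i+a+a'}\,y_{j+b+b'}.
\]
This is a value of the quadratic form of the Kronecker product $H_i^{(r)}(x)\otimes H_j^{(r)}(y)$, which is positive semidefinite.
\end{proof}

It is convenient to index the array symmetrically by setting $t(i,j)=T_{i+j,i}$ for $i,j\ge0$. From now on, any term containing $t(i,j)$ with $i<0$ or $j<0$ is read as zero.

\begin{lem}\label{lem:criterion}
Suppose that there are real numbers $\alpha_{i,j}$ and $\beta_{i,j}$, for $i,j\ge0$, such that
\begin{align}\label{eq:split}
t(i,j)=\alpha_{i-1,j}\,t(i-1,j)+\beta_{i,j-1}\,t(i,j-1)
\end{align}
whenever $i+j\ge1$, and such that the number
\begin{align}
R(i,j)=t(i,j)&-\alpha_{i-2,j}^2\,t(i-2,j)-\beta_{i,j-2}^2\,t(i,j-2)\nonumber\\
&-2\alpha_{i-1,j-1}\beta_{i-1,j-1}\,t(i-1,j-1)\label{eq:R}
\end{align}
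is nonnegative whenever $i+j\ge2$. Then the convolution \eqref{eq:conv} preserves log-convexity.
\end{lem}

\begin{proof}
Fix $n\ge0$. Comparing coefficients with the help of \eqref{eq:split} and \eqref{eq:R}, we find
\begin{align*}
W_{n+1}&=\sum_{i+j=n}t(i,j)u^iv^j(\alpha_{i,j}u+\beta_{i,j}v),\\
W_{n+2}&=\sum_{i+j=n}t(i,j)u^iv^j(\alpha_{i,j}u+\beta_{i,j}v)^2+\sum_{i+j=n+2}R(i,j)u^iv^j.
\end{align*}
Hence, for every real $s$,
\begin{align}
s^2W_n-2sW_{n+1}+W_{n+2}
={}&\sum_{i+j=n}t(i,j)u^iv^j(s-\alpha_{i,j}u-\beta_{i,j}v)^2\nonumber\\
&+\sum_{i+j=n+2}R(i,j)u^iv^j.\label{eq:square}
\end{align}
The right-hand side lies in $\mathcal K_2$. If $x$ and $y$ are log-convex, Lemma~\ref{lem:phi} gives
\[
s^2z_n-2sz_{n+1}+z_{n+2}\ge0\qquad\text{for all }s\in\mathbb R.
\]
If $z_n>0$, the discriminant yields $z_{n+1}^2\le z_nz_{n+2}$. If $z_n=0$, the inequality forces $z_{n+1}=0$, and the same conclusion holds.
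\end{proof}

We can now prove the first theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:criterion} with
\[
\alpha_{i,j}=\frac{\mu_{i+j+1}}{\mu_{i+1}},\qquad
\beta_{i,j}=\frac{\mu_{i+j+1}}{\mu_{j+1}}.
\]
Let $i,j\ge0$ and $m=i+j$. By \eqref{eq:genbin},
\begin{align}\label{eq:ratios}
\frac{t(i-1,j)}{t(i,j)}=\frac{i\mu_i}{m\mu_m}\quad(i\ge1),\qquad
\frac{t(i,j-1)}{t(i,j)}=\frac{j\mu_j}{m\mu_m}\quad(j\ge1).
\end{align}
For $m\ge1$, the two terms on the right of \eqref{eq:split} are therefore $\frac im\,t(i,j)$ and $\frac jm\,t(i,j)$. This proves \eqref{eq:split}.

Now let $m\ge2$. Set $\delta_{-1}=\delta_0=0$, so that $(\delta_l)_{l\ge-1}$ is weakly increasing, and define
\[
G(l)=l(l-1)+l\,\delta_{l-1},\qquad l\ge0.
\]
Then $G(0)=G(1)=0$, and $G(l)=l(l-1)\mu_l/\mu_{l-1}>0$ for $l\ge2$. Using \eqref{eq:ratios} twice, we obtain for $i\ge2$
\[
\alpha_{i-2,j}^2\,\frac{t(i-2,j)}{t(i,j)}
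=\frac{\mu_{m-1}^2}{\mu_{i-1}^2}\cdot\frac{i(i-1)\mu_i\mu_{i-1}}{m(m-1)\mu_m\mu_{m-1}}
=\frac{G(i)}{G(m)}.
\]
The outer equality also holds for $i\le1$, where both sides vanish. By symmetry, the term of \eqref{eq:R} containing $\beta_{i,j-2}^2$ equals $t(i,j)G(j)/G(m)$. For $i,j\ge1$ we have
\[
\alpha_{i-1,j-1}\beta_{i-1,j-1}\,\frac{t(i-1,j-1)}{t(i,j)}
=\frac{\mu_{m-1}^2}{\mu_i\mu_j}\cdot\frac{ij\,\mu_i\mu_j}{m(m-1)\mu_m\mu_{m-1}}
=\frac{ij}{G(m)},
\]
and again the outer equality persists when $ij=0$. Since $m(m-1)=i(i-1)+2ij+j(j-1)$, it follows that
\begin{align}
R(i,j)&=\frac{t(i,j)}{G(m)}\bigl(G(m)-G(i)-G(j)-2ij\bigr)\nonumber\\
&=\frac{t(i,j)}{G(m)}\bigl(i(\delta_{m-1}-\delta_{i-1})+j(\delta_{m-1}-\delta_{j-1})\bigr).\label{eq:Rfinal}
\end{align}
This is nonnegative because $i,j\le m$. Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\begin{rem}
For $T_{n,k}=\binom nk^2$, the expression \eqref{eq:Rfinal} vanishes unless $i=1$ or $j=1$. Identity \eqref{eq:square} then becomes
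\begin{align*}
&s^2W_n-2sW_{n+1}+W_{n+2}\\
&\quad=uv^{n+1}+u^{n+1}v+\sum_{k=0}^nu^kv^{n-k}
\left[\binom nks-\binom{n+1}{k+1}u-\binom{n+1}kv\right]^2 .
\end{align*}
Together with Lemma~\ref{lem:phi}, this identity is already a complete proof of Conjecture~\ref{conj}.
\end{rem}

\section{Hankel total positivity preservation}\label{sec:tp}

This section is devoted to Theorem~\ref{thm:hankel}. Throughout, $\lambda\ge1$ and $T_{n,k}=N_\lambda(n,k)$.

The plan is as follows. Total positivity of order $r$ is first reduced to the nonnegativity of the quadratic forms $\sum_{a,b<r}c_ac_bz_{n+a+b}$. We then write $W_n$ as an average of the $n$-th powers of a trigonometric polynomial $S$, so that each form becomes the image under $\Phi$ of an average of $S^nf(S)^2$ with $\deg f<r$. The difficulty is that $n$ is unbounded, whereas $\mathcal K_r$ admits only squares of polynomials of degree less than $r$. We resolve it by taking a complex square root of the main part of $S$. Parseval's identity then absorbs the factor $S^n$ into the monomials $u^iv^j$.

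The reduction is well known, and we include its proof for completeness. It uses Fekete's criterion \cite{FJ,Karlin}: if all minors of order at most $r$ formed from consecutive rows and consecutive columns of a matrix are positive, then all its minors of order at most $r$ are positive.

\begin{lem}\label{lem:psd}
A real sequence $x$ is Hankel-$\mathrm{TP}_r$ if and only if $H_n^{(r)}(x)$ is positive semidefinite for every $n\ge0$.
\end{lem}

\begin{proof}
Each $H_n^{(r)}(x)$ is a symmetric submatrix of the Hankel matrix. If the latter is $\mathrm{TP}_r$, then all principal minors of $H_n^{(r)}(x)$ are nonnegative, so $H_n^{(r)}(x)$ is positive semidefinite.

Conversely, let $\varepsilon>0$ and $x'_n=x_n+\varepsilon\,n!$. Since $n!=\int_0^\infty\xi^ne^{-\xi}\,d\xi$, every $H_n^{(r)}(x')$ is positive definite. A minor of $[x'_{i+j}]$ of order at most $r$ with consecutive rows and columns is a leading principal minor of some $H_n^{(r)}(x')$, and is therefore positive. By Fekete's criterion, $x'$ is Hankel-$\mathrm{TP}_r$. Now let $\varepsilon\to0$.
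\end{proof}

For $u,v>0$, $0\le\rho\le1$ and $\omega=e^{\mathrm i\theta}$, define the real number
\begin{align}
S&=u+v+\rho\sqrt{uv}\,(\omega+\omega^{-1})\nonumber\\
&=\bigl|\sqrt v+\rho\sqrt u\,\omega\bigr|^2+(1-\rho^2)u.\label{eq:S}
\end{align}
Write $\langle\,\cdot\,\rangle$ for the average over $\theta\in[0,2\pi]$. Extracting the constant term in $\omega$ gives
\begin{align}\label{eq:V}
V_{n,\rho}(u,v):=\langle S^n\rangle
=\sum_{0\le l\le n/2}\frac{n!}{l!^2(n-2l)!}\,\rho^{2l}(uv)^l(u+v)^{n-2l},
\end{align}
which is a polynomial in $u$ and $v$. The next lemma is a form of the classical Laplace integral for Gegenbauer polynomials.

\begin{lem}\label{lem:laplace}
There is a probability measure $\nu$ on $[0,1]$ such that $W_n=\int V_{n,\rho}\,d\nu(\rho)$ for all $n\ge0$.
\end{lem}

\begin{proof}
For $\lambda=1$, let $\nu$ be the unit mass at $1$. For $\lambda>1$, let $d\nu=2(\lambda-1)\rho(1-\rho^2)^{\lambda-2}\,d\rho$. In both cases $\int\rho^{2l}\,d\nu=l!/(\lambda)_l$. By \eqref{eq:V}, the coefficient of $u^kv^{n-k}$ in $\int V_{n,\rho}\,d\nu$ is
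\[
\sum_{l=0}^{\min(k,n-k)}\frac{n!}{l!\,(\lambda)_l\,(k-l)!\,(n-k-l)!}
=\binom nk\sum_{l\ge0}\frac{(-k)_l(k-n)_l}{l!\,(\lambda)_l}.
\]
By the Chu--Vandermonde identity, this equals $\binom nk(\lambda+n-k)_k/(\lambda)_k=N_\lambda(n,k)$.
\end{proof}

The following lemma is the main step.

\begin{lem}\label{lem:cone}
For every $\rho\in[0,1]$, every $n\ge0$ and all real $c_0,\ldots,c_{r-1}$, we have
\[
\sum_{a,b=0}^{r-1}c_ac_b\,V_{n+a+b,\rho}\in\mathcal K_r.
\]
\end{lem}

\begin{proof}
Put $f(S)=\sum_{a<r}c_aS^a$. For $u,v>0$, the polynomial in question equals $\langle S^nf(S)^2\rangle$. By \eqref{eq:S} and the binomial theorem,
\begin{align}\label{eq:binomial}
\langle S^nf(S)^2\rangle=\sum_{m=0}^n\binom nm(1-\rho^2)^{n-m}u^{n-m}\,\bigl\langle|F_m|^2\bigr\rangle,
\end{align}
where $F_m=(\sqrt v+\rho\sqrt u\,\omega)^mf(S)$. It thus suffices to show that each $\langle|F_m|^2\rangle$ agrees, for $u,v>0$, with an element of $\mathcal K_r$.

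The coefficient of $\omega^l$ in $S^a$ is $(uv)^{|l|/2}$ times a homogeneous polynomial in $u,v$ of degree $a-|l|$, and it vanishes if $|l|>a$. Hence
\[
f(S)=\sum_{|l|<r}(uv)^{|l|/2}f_l(u,v)\,\omega^l,\qquad
f_l\in\mathbb R[u,v],\quad\deg f_l\le r-1-|l|.
\]
For $k\in\mathbb Z$, the coefficient of $\omega^k$ in $F_m$ is therefore
\begin{align}\label{eq:coefficient}
\sum_l\binom m{k-l}\rho^{k-l}\,u^{(k-l+|l|)/2}\,v^{(m-k+l+|l|)/2}\,f_l(u,v),
\end{align}
where $l$ runs over the integers with $|l|<r$ and $k-m\le l\le k$, and $0^0=1$.

Write $l^+=\max(l,0)$ and $l^-=\max(-l,0)$. Then \eqref{eq:coefficient} equals $u^{|k|/2}v^{|m-k|/2}g_{m,k}(u,v)$, where
\[
g_{m,k}=\sum_l\binom m{k-l}\rho^{k-l}\,u^{\,l^--k^-}\,v^{\,l^+-(k-m)^+}\,f_l .
\]
The inequality $l\le k$ gives $l^-\ge k^-$, and the inequality $l\ge k-m$ gives $l^+\ge(k-m)^+$. So both exponents are nonnegative integers, and their sum is at most $l^-+l^+=|l|$. Consequently $g_{m,k}$ is a real polynomial of degree at most $r-1$. Parseval's identity now gives the finite sum
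\[
\bigl\langle|F_m|^2\bigr\rangle=\sum_{k\in\mathbb Z}u^{|k|}v^{|m-k|}\,g_{m,k}(u,v)^2,
\]
which belongs to $\mathcal K_r$. After this substitution, both sides of \eqref{eq:binomial} are polynomials that agree for $u,v>0$, and so they are equal.
\end{proof}

The second theorem follows by combining these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:hankel}]
Let $x$ and $y$ be Hankel-$\mathrm{TP}_r$. By Lemmas~\ref{lem:psd} and~\ref{lem:phi}, the map $\Phi$ is nonnegative on $\mathcal K_r$. For $n\ge0$ and real $c_0,\ldots,c_{r-1}$, Lemmas~\ref{lem:laplace} and~\ref{lem:cone} give
\[
\sum_{a,b=0}^{r-1}c_ac_b\,z_{n+a+b}
=\int\Phi\Bigl(\sum_{a,b=0}^{r-1}c_ac_b\,V_{n+a+b,\rho}\Bigr)\,d\nu(\rho)\ge0.
\]
Thus every $H_n^{(r)}(z)$ is positive semidefinite, and $z$ is Hankel-$\mathrm{TP}_r$ by Lemma~\ref{lem:psd}.
\end{proof}

\begin{rem}
The linear transformations of \cite{GLW,ZS} preserve strong $q$-log-convexity, but Conjecture~\ref{conj} has no such coefficientwise refinement. Take $x_n=y_n=3^{n(n-1)}$ and $Z_n(q)=\sum_k\binom nk^2x_kq^ky_{n-k}$. Then
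\[
Z_1=1+q,\qquad Z_2=9+4q+9q^2,\qquad Z_3=729+81q+81q^2+729q^3,
\]
and the coefficient of $q^2$ in $Z_1Z_3-Z_2^2$ is $-16$.
\end{rem}

\section{Applications}\label{sec:app}

We now specialize Theorems~\ref{thm:main} and~\ref{thm:hankel} to several families of triangles. At the end we return to the recurrences of \cite{GLW}.

\subsection{Narayana convolutions}

Theorem~\ref{thm:hankel} leads to a necessary and sufficient condition in a three-parameter family.

\begin{cor}\label{cor:three}
Let $a,b\ge1$ and $c>0$ be real, and let $r\ge2$. The convolution
\[
z_n=\sum_{k=0}^n\binom nk\frac{(c)_n}{(a)_k(b)_{n-k}}\,x_ky_{n-k}
\]
preserves the Hankel-$\mathrm{TP}_r$ property if and only if $c\le\min(a,b)$.
\end{cor}

\begin{proof}
For $0<\sigma\le\tau$, the numbers $(\sigma)_n/(\tau)_n$ are the moments of a beta distribution, or of the unit mass at $1$. By Lemma~\ref{lem:psd} and the Schur product theorem, termwise multiplication by these numbers preserves the Hankel-$\mathrm{TP}_r$ property. Put $\lambda=\min(a,b)$. If $c\le\lambda$, the assertion follows from Theorem~\ref{thm:hankel} and the identity
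\[
z_n=\frac{(c)_n}{(\lambda)_n}\sum_{k=0}^nN_\lambda(n,k)\,
\frac{(\lambda)_kx_k}{(a)_k}\,\frac{(\lambda)_{n-k}y_{n-k}}{(b)_{n-k}}.
\]
Conversely, the sequences $x=(1,1,1,\ldots)$ and $y=(1,0,0,\ldots)$ are Hankel-$\mathrm{TP}_r$ and give $z_n=(c)_n/(a)_n$. The inequality $z_1^2\le z_0z_2$ then says that $c\le a$. Exchanging $x$ and $y$ gives $c\le b$.
\end{proof}

\begin{rem}
Some lower bound on $\lambda$ is needed in Theorem~\ref{thm:hankel}. For $\lambda>0$ and $x_n=y_n=1$ we have $z_1=2$, $z_2=4+2/\lambda$ and $z_3=8+12/\lambda$, so that $z_1z_3-z_2^2=4(2\lambda-1)/\lambda^2$. Hence the theorem fails for $\lambda<1/2$ and $r\ge2$. We do not know whether it holds for $1/2\le\lambda<1$.
\end{rem}

\subsection{$d$-Hoggatt convolutions}

Fix an integer $d\ge1$ and let $h_n=\binom{n+d-1}d$. The $d$-Hoggatt numbers \cite{FA,MS} are
\[
H_d(n,k)=\frac{h_1\cdots h_n}{(h_1\cdots h_k)(h_1\cdots h_{n-k})}.
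\]
They count the plane partitions in a $k\times(n-k)\times d$ box. The cases $d=1$ and $d=2$ give the binomial coefficients and the Narayana numbers, and for $d=3$ the row sums are the Baxter numbers.

This triangle has the form \eqref{eq:genbin} with $\mu_n=h_n/n$. We have $\mu_{n+1}/\mu_n=(n+d)/(n+1)$, and hence
\[
\delta_n=\frac{(d-1)n}{n+1}.
\]
This is nonnegative and weakly increasing, so Theorem~\ref{thm:main} applies.

\begin{cor}\label{cor:hoggatt}
For every $d\ge1$, the convolution $z_n=\sum_{k=0}^nH_d(n,k)x_ky_{n-k}$ preserves log-convexity.
\end{cor}

\begin{rem}
Mao \cite{Mao} proved that the Baxter polynomials are $q$-log-convex, and Chern and Shi \cite{CS} proved that the $d$-Hoggatt polynomials are strongly $q$-log-convex. These are coefficientwise statements about the choice $x_k=q^k$, $y_k=1$. Corollary~\ref{cor:hoggatt} is a numerical statement, but it allows both sequences to be arbitrary log-convex sequences.
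\end{rem}

\subsection{Binomial powers and Gaussian coefficients}

For $\mu_n=n^{p-1}$, the triangle \eqref{eq:genbin} is $\binom nk^p$. Here $\delta_n$ is the slope of the chord of the function $(1+\xi)^{p-1}$ over $[0,1/n]$. If $1\le p\le2$, this function is weakly increasing and concave, so $\delta_n$ is nonnegative and weakly increasing.

For real $q>0$, put $[n]_q=1+q+\cdots+q^{n-1}$ and
\[
\mu_n=\frac{[n]_q}n=\int_0^1\bigl(1+(q-1)\xi\bigr)^{n-1}\,d\xi.
\]
Then \eqref{eq:genbin} is the Gaussian binomial coefficient. If $q\ge1$, the ratio $\mu_{n+1}/\mu_n$ is at least $1$, and it is weakly increasing by the Cauchy--Schwarz inequality. The hypothesis of Theorem~\ref{thm:main} follows. If $q<1$, the choice $x_n=y_n=1$ gives $(z_0,z_1,z_2)=(1,2,3+q)$, which is not log-convex. We have proved the following.

\begin{cor}\label{cor:powers}
The convolution with weights $\binom nk^p$ preserves log-convexity for every real $p\in[1,2]$. For real $q>0$, the Gaussian binomial convolution preserves log-convexity if and only if $q\ge1$.
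\end{cor}

\begin{rem}
With weights $\binom nk^p$ and $x_n=y_n=1$, the first terms are $1$, $2$, $2+2^p$ and $2+2\cdot3^p$. So preservation fails for $p<1$. It also fails for $p\ge5$, since then $4^p>4\cdot3^p$. We have not determined for which $p$ in the range $2<p<5$ it holds.
\end{rem}

\subsection{Triangles with monotone recurrences}

Suppose that $t(0,0)=1$ and that \eqref{eq:split} holds with nonnegative coefficients $\alpha_{i,j}$ and $\beta_{i,j}$, each weakly increasing in $i$ and in $j$. After a change of indices, this is the hypothesis of \cite[Theorem~1.2]{GLW}. Two applications of \eqref{eq:split} give, for $i+j\ge2$,
\begin{align*}
t(i,j)={}&\alpha_{i-1,j}\alpha_{i-2,j}\,t(i-2,j)+\beta_{i,j-1}\beta_{i,j-2}\,t(i,j-2)\\
&+(\alpha_{i-1,j}\beta_{i-1,j-1}+\beta_{i,j-1}\alpha_{i-1,j-1})\,t(i-1,j-1).
\end{align*}
A termwise comparison with \eqref{eq:R} shows that $R(i,j)\ge0$. Lemma~\ref{lem:criterion} therefore extends that theorem from one sequence to two.

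\begin{cor}\label{cor:monotone}
If $t(0,0)=1$ and \eqref{eq:split} holds with nonnegative coefficients that are weakly increasing in both indices, then the convolution \eqref{eq:conv} preserves log-convexity.
\end{cor}

The choice $\alpha_{i,j}=j+1$, $\beta_{i,j}=i$ recovers the result of Liu and Pei on the Eulerian convolution. The choice $\alpha_{i,j}=2j+1$, $\beta_{i,j}=2i+1$ gives its analogue of type $B$.

\begin{rem}\label{rem:nomono}
Conjecture~\ref{conj} cannot be obtained from Corollary~\ref{cor:monotone}. Suppose that $t(i,j)=\binom{i+j}i^2$ satisfied its hypotheses. For $j\ge1$ we would have
\[
(j+1)^2=t(1,j)\ge\beta_{1,j-1}\,t(1,j-1)\ge\beta_{1,0}\,j^2.
\]
Letting $j\to\infty$ gives $\beta_{1,0}\le1$, and by symmetry $\alpha_{0,1}\le1$. This contradicts $4=t(1,1)=\alpha_{0,1}+\beta_{1,0}$.
\end{rem}

\end{document}
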